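\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{problem}{Problem}
\newtheorem{theo}[problem]{Theorem}
\newtheorem{prob}[problem]{Problem}
\newtheorem{defin}[problem]{Definition}
\newtheorem{prop}[problem]{Proposition}
\newtheorem{cor}[problem]{Corollary}
\newtheorem{lema}[problem]{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\pf}[1][Proof]{\medskip\noindent{\bf #1:} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{Illumination bundles, convex divisions,\\ and Urabe's problem on disjoint holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\em Illumination bundles} are obtained from the illumination complexes of \v Zivaljevi\'c by letting the directions of the cuts move. We use such configuration spaces to find, up to an additive logarithmic term, the number of convex pieces needed to divide $m$ planar measures fairly among a prime number of thieves. As a consequence, every set of $m$ points in general position in the plane can be partitioned into $m/4+O(\log m)$ pairwise disjoint empty convex polygons. The constant $1/4$ is optimal, so this solves asymptotically a problem posed by Urabe in 1996. In both problems we obtain the exact answer for infinitely many $m$.
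\end{abstract}

\section{Introduction}\label{sec:intro}

The ham sandwich theorem bisects two planar measures with two convex pieces, and the splitting necklace theorem \cite{Alon} bisects $n-1$ measures on a line with $n$ pieces. We show that $n$ convex pieces in the plane can bisect about $2n$ measures, and no more. This answers a question about finite point sets, with which we begin.

\begin{defin}\label{def:hole}
Let $P\subset\R^d$ be a finite set in general position (any $d+1$ or fewer of its points are affinely independent). A non-empty set $S\subset P$ is a {\em hole} if no $x\in P$ lies in $\conv(S\setminus\{x\})$. Holes are {\em disjoint} if their convex hulls are disjoint. Let $F(m)$ be the least $N$ such that every set of $m$ points in general position in $\R^2$ can be partitioned into at most $N$ pairwise disjoint holes.
\end{defin}

Thus a planar hole is a point, a pair of points, or the vertex set of an empty convex polygon. The problem of determining $F(m)$ is due to Urabe \cite{Urabe}, who proved that $F(m)\geq\lceil (m-1)/4\rceil$. Xu and Ding \cite{XD} raised this to $\lfloor m/4\rfloor+1$. Hosono and Urabe \cite{HU} proved $F(m)\leq\lceil 5m/18\rceil$, and their recursion gives the asymptotic slope $3/11$; see \cite{BD} for more on this circle of questions. To our knowledge the limit of $F(m)/m$ has remained undetermined.

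Let $s_p(n)$ be the sum of the digits of $n$ in base $p$, and let $\alpha(n)=s_2(n)$.

\begin{theo}\label{thm:holes} (Disjoint holes theorem)
Every set of at most $4N-\alpha(N)$ points in general position in the plane can be partitioned into at most $N$ pairwise disjoint holes. Consequently,
\[
\Big\lfloor \frac m4\Big\rfloor+1\ \leq\ F(m)\ \leq\ \Big\lceil \frac{m+\log_2(m+1)}{4}\Big\rceil ,
\]
and the lower bound is attained whenever $2^k-4\leq m\leq 2^k-1$, $k\geq 3$.
\end{theo}

This will be deduced from a fair division theorem. A {\em measure} always means an absolutely continuous probability measure.

\begin{defin}\label{def:division}
A {\em division} of $\R^d$ among $r\geq2$ thieves is a finite cover by closed convex {\em pieces} with pairwise disjoint interiors, each piece being allocated to one thief. It is {\em fair} for $\mu$ if the union of the pieces of each thief (his {\em share}) has measure $1/r$. Let $M(n,r,d)$ be the largest $m$ such that any $m$ measures on $\R^d$ have a common fair division with at most $n$ pieces. The number $M''(n,r,d)$ is defined in the same way for {\em iterated hyperplane partitions}, which arise by repeatedly cutting one of the current pieces by a hyperplane.
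\end{defin}

Karasev, Rold\'an-Pensado and Sober\'on \cite[Section~3]{KRS} asked for the least number of pieces needed for a given number of measures, that is, for $M(n,r,d)$. Blagojevi\'c and Sober\'on \cite{BS} studied the case of prime $r$. Their lower bound in the plane is about $(2-1/r)\,n/(r-1)$. For two thieves they proved $M''(2t,2,d)\geq t(d+1)-1$ and $M''(n,2,d)\leq d(n-1)$, which leaves a gap of a factor close to two when $d$ is large. We close these gaps in the plane and, for two thieves, in every dimension which is a power of two.

\begin{theo}\label{thm:plane}
For every prime $p$ and every $n\geq 1$,
\[
\frac{2(n-s_p(n))}{p-1}\ \leq\ M(n,p,2)\ \leq\ \frac{2(n-1)}{p-1}.
\]
The two bounds coincide if $n$ is a power of $p$. For fixed $p$, the least number of pieces which suffices for any $m$ planar measures is $(p-1)m/2+O(\log m)$.
\end{theo}

\begin{theo}\label{thm:two}
If $d\geq2$ is a power of two, then for every $n\geq1$,
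\[
M(n,2,d)\ \geq\ M''(n,2,d)\ \geq\ d(n-\alpha(n))+\alpha(n)-1 .
\]
If $n$ is also a power of two, then $M''(n,2,d)=d(n-1)$.
\end{theo}

\begin{rem}{\rm
Our starting point is the idea behind the polyhedral curtain theorem \cite{Z}. One moves the apex of a fan, allocates its cones, and forgets the owner of a cone when the cone disappears. The resulting `illumination complex' is a join of finite sets. It was transferred to power diagrams and to nested cuts with fixed directions in \cite{KRS}, and joins of whole families of partitions along a fixed direction were used in \cite{BS}, where varying the outer partition is suggested as a possible source of improvement. Here the directions move, the joins become the fibres of a bundle, and the gain comes from the twisting of this bundle.

Trees of rotating hyperplanes go back to Gromov \cite{Gromov} and Memarian \cite{Mem}, and power diagrams with moving sites are the main tool of \cite{Kar,KHA}. The expression $d(n-\alpha(n))+\alpha(n)$ comes from the same Stiefel--Whitney classes as in the work of Cohen and Handel \cite{CH} and Chisholm \cite{Ch} on $n$-regular maps.}
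\end{rem}

\section{The case of four pieces}\label{sec:four}

As a motivation for the constructions that follow, we sketch why six planar measures can be bisected with four pieces. The half-planes, together with $\emptyset$ and $\R^2$, form a sphere $S^2$, on which the exchange of the two thieves is the antipodal map. Cut the plane by a vertical line $\ell$ and choose one half-plane for each side of $\ell$. When $\ell$ escapes to infinity one of the choices is forgotten, so the configuration space is the join $S^2*S^2=S^5$. The Borsuk--Ulam theorem now bisects five measures, as in \cite{BS}.

Next allow $\ell$ to turn. After a half turn it returns with its two sides exchanged. The spheres $S^5$ therefore form the sphere bundle of $3(1\oplus\gamma)$ over $\R P^1$, where $\gamma$ is the Hopf line bundle. The quotient by the exchange of thieves has mod $2$ cohomology
\[
\F_2[x,w]/\big(x^2,\ w^3(w+x)^3\big),
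\]
where $w$ is the class of the double cover. Since $w^6=xw^5\neq0$, six measures can be bisected. For an untwisted bundle we would have $w^6=0$.

Repeating this step, we bisect $14$ measures with eight pieces, and a ninth piece brings the number to $15$. Place these measures on small discs around $15$ given points. One thief has at most four pieces. His pieces meet every disc and none of them contains a disc, so they determine a partition of the points into at most four disjoint holes.

\section{Families of divisions}\label{sec:families}

Let $p$ be a prime. We name the thieves by the elements of the group $G\subset\C$ of $p$-th roots of unity. All homology and cohomology has coefficients in $\F_p$, possibly twisted. A {\em $G$-complex} is a finite polyhedron with a free piecewise linear action of $G$.

\begin{defin}\label{def:family}
An {\em $n$-piece family} in $\R^d$ is a $G$-complex $X$ together with a division of $\R^d$ into at most $n$ pieces for each $x\in X$. We require that the shares $A_g(x)$ satisfy $A_{hg}(hx)=A_g(x)$ for $g,h\in G$, and that $x\mapsto\mu(A_g(x))$ is continuous for every measure $\mu$. It is a {\em hyperplane family} if it uses only iterated hyperplane partitions.
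\end{defin}

The simplest example is the $1$-piece family $X=G$, where the point $g$ gives all of $\R^d$ to the thief $g$.

\subsection{The height of a family}

Each group $H^h(BG)$ has one generator $\omega_h$, namely $\omega_{2j}=u^j$ or $\omega_{2j+1}=wu^j$. Here $u$ is the first Chern class of the character $G\subset\C^*$, and $u=\beta w$, where $\beta$ is the Bockstein homomorphism. For $p=2$ we have $\omega_h=w^h$.

We say that a $G$-complex $X$ has {\em height at least $h$} if the pull-back of $\omega_h$ to $X/G$ is non-zero. Since $\omega_{2j+1}=w\,\omega_{2j}$ and $\omega_{2j}=\beta\omega_{2j-1}$, all $\omega_i$ with $i\leq h$ are then non-zero as well.

\begin{prop}\label{prop:test}
If a family $X$ has height at least $m(p-1)$, then for any measures $\mu_1,\ldots,\mu_m$ it contains a common fair division.
\end{prop}

\pf Let $V=\{y\in\R^G\mid\sum y_g=0\}$. The test map
\[
X\to V^m,\qquad x\mapsto\big(\mu_j(A_g(x))-1/p\big)_{g,j},
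\]
is equivariant, so it is a section of the bundle $X\times_GV^m\to X/G$. The representation $V$ is the sign representation if $p=2$, and a sum of $(p-1)/2$ non-trivial complex characters otherwise. Hence the mod $p$ Euler class of the bundle is a non-zero multiple of $\omega_{m(p-1)}$, and the section has a zero.\eop

It is convenient to describe the height by cycles. Let $E_{2j-1}=S^{2j-1}\subset\C^j$, $E_{2j}=S^{2j-1}*G$, and $E_0=G$. These are the skeleta of the standard cell structure on $EG=S^\infty$. The space $E_h$ is $(h-1)$-connected, and $H_h(E_h/G)\cong H_h(BG)\cong\F_p$. The transfer of a generator is an invariant class $[E_h]\in\widetilde H_h(E_h)$. It is the fundamental class if $h$ is odd, and $[S^{h-1}]*\sum_{g\in G}g$ if $h$ is even. For $p=2$ it is always the fundamental class of $E_h=S^h$.

\begin{lema}\label{lem:cycle}
A $G$-complex $X$ has height at least $h$ if and only if there are an invariant $h$-dimensional subcomplex $Z\subset X$, an invariant class $z\in\widetilde H_h(Z)$, and a $G$-map $f:Z\to E_h$ such that $f_*z=[E_h]$.
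\end{lema}

\pf If a finite group acts freely on an $h$-dimensional complex $Z$, the transfer identifies the $h$-th homology of the quotient with the invariant part of $H_h(Z)$. This is natural for equivariant maps. (For $h=0$, a $G$-invariant class is automatically reduced.) So $(Z,z,f)$ gives a homology class of $X/G$ on which $\omega_h$ is non-zero.

Conversely, a homology class on which $\omega_h$ is non-zero is carried by $Z/G$, where $Z$ is the $h$-skeleton of $X$. A $G$-map $f:Z\to E_h$ exists by connectivity. It takes our class to a non-zero element of $H_h(E_h/G)$, and it remains to rescale and take the transfer.\eop

\subsection{Joins}

For a unit vector $v\in\R^d$ and $t\in[0,1]$ let
\[
H(v,t)=\{y\in\R^d\mid t\,e^{\langle v,y\rangle}\geq(1-t)\,e^{-\langle v,y\rangle}\}.
\]
This set is empty for $t=0$, a half-space for $0<t<1$, and $\R^d$ for $t=1$. The opposite side is $H(-v,1-t)$.

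Let $X$ and $X'$ be families with $n$ and $n'$ pieces. Write the points of $X*X'$ as $(x,t,x')$, where $x$ is forgotten if $t=0$ and $x'$ is forgotten if $t=1$. Let $D(v;x,t,x')$ be the division which agrees with that of $x$ on $H(v,t)$ and with that of $x'$ on $H(-v,1-t)$. It has at most $n+n'$ pieces. The measures of its shares depend continuously on $v$ and $(x,t,x')$. Indeed, the indicator function of $H(v,t)$ varies continuously in $L^1(\mu)$, and Definition~\ref{def:family} applies to the restriction of $\mu$ to any fixed half-space.

Thus, for a fixed $v$, the join $X*X'$ is an $(n+n')$-piece family. It is a hyperplane family if $X$ and $X'$ are.

\begin{prop}\label{prop:join}
Suppose that $X$ and $X'$ have heights at least $a$ and $b$. Then $X*X'$ has height at least $a+b$. If $p=2$ or $a$ is odd, it has height at least $a+b+1$.
\end{prop}

\pf If $p=2$ or $a$ is odd, then $E_a*E_b=E_{a+b+1}$ and $[E_a]*[E_b]=\pm[E_{a+b+1}]$. Choose $(Z,z,f)$ and $(Z',z',f')$ by Lemma~\ref{lem:cycle}, and apply the same lemma to $(Z*Z',\pm z*z',f*f')$. If $a>0$ is even, use this with $a-1$ in place of $a$. If $a=0$, use the inclusion $X'\subset X*X'$.\eop

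\subsection{Rotating joins}

In this subsection $p=2$ and $d\geq 2$. For an $n$-piece family $X$ consider the involution
\[
\tau(v;x,t,x')=(-v;x',1-t,x)
\]
on $S^{d-1}\times(X*X)$. It does not change the division $D(v;x,t,x')$, and the group $G\times\langle\tau\rangle$ acts freely. Therefore the {\em rotating join}
\[
R(X)=\big(S^{d-1}\times(X*X)\big)/\tau
\]
is a $2n$-piece family. It is a hyperplane family if $X$ is.

\begin{prop}\label{prop:rotate}
If $X$ has height at least $h$ and $\binom{h+d-1}{d-1}$ is odd, then $R(X)$ has height at least $2h+d$.
\end{prop}

\pf Choose $(Z,z,f)$ by Lemma~\ref{lem:cycle}, so that $f:Z\to S^h$. The top-dimensional class $[S^{d-1}]\times(z*z)$ of $S^{d-1}\times(Z*Z)$ is invariant under $G\times\langle\tau\rangle$. The equivariant map ${\rm id}\times(f*f)$ takes it to the fundamental class of $S^{d-1}\times(S^h*S^h)$. By naturality of the transfer, the fundamental class of the closed $(2h+d)$-manifold $R(S^h)/G$ is the image of a class of $R(Z)/G$. So it suffices to prove that $w^{2h+d}\neq0$ on $R(S^h)/G$.

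The join $S^h*S^h$ is the unit sphere in $\R^{h+1}\oplus\R^{h+1}$, and $\tau$ exchanges the summands. Hence $R(S^h)/G$ is the projectivization of the vector bundle
\[
\xi=(h+1)(1\oplus\gamma)
\]
of rank $2h+2$ over $\R P^{d-1}$, and $w$ is the class of its tautological line bundle. By the projective bundle formula, integration along the fibre takes $w^{2h+1+j}$ to the dual Stiefel--Whitney class $\bar w_j(\xi)$. Writing $x=w_1(\gamma)$ we have $\bar w(\xi)=(1+x)^{-(h+1)}$, so
\[
\bar w_{d-1}(\xi)=\binom{h+d-1}{d-1}x^{d-1}\neq0 .
\]
This proves the claim.\eop

\section{Illumination bundles}\label{sec:bundles}

For more than two thieves we move all the directions at once. In this section $p$ is any prime, $n\geq2$, and the plane is identified with $\C$.

\subsection{The construction}

We realize the join $G^{*n}$ as
\[
J=\Big\{\lambda\in\C^n\ \Big|\ \lambda_i\in\R_{\geq0}\cdot G,\ \ \sum|\lambda_i|=1\Big\}.
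\]
This is the illumination complex $\mathbb{B}(\Delta^{n-1},G)$ of \cite{Z}. The point $(|\lambda_1|,\ldots,|\lambda_n|)$ is the apex of a fan of cones over the facets of the simplex $\Delta^{n-1}$, and the $i$-th cone belongs to the thief $\lambda_i/|\lambda_i|$.

Let $C_n$ be the space of ordered $n$-tuples $z=(z_1,\ldots,z_n)$ of distinct points in the plane. A point $z\in C_n$ maps the plane to $\Delta^{n-1}$ by sending $y$ to the normalization of the vector $(e^{-\langle z_i,y\rangle})_i$. The cones pull back to the convex sets
\[
K_i(z,\lambda)=\big\{y\in\R^2\ \big|\ |\lambda_i|\,e^{\langle z_i,y\rangle}\geq|\lambda_j|\,e^{\langle z_j,y\rangle}\ \text{ for all } j\big\}.
\]
The set $K_i$ is empty if $\lambda_i=0$, and otherwise we give it to the thief $\lambda_i/|\lambda_i|$. For $y$ outside finitely many lines, the largest of the numbers $|\lambda_i|e^{\langle z_i,y\rangle}$ is attained only once. So we obtain a division, and the owner of such a $y$ does not change under a small perturbation of $(z,\lambda)$. By dominated convergence, the measures of the shares are continuous in $(z,\lambda)$. The division is unchanged if the symmetric group $\Sigma_n$ permutes $z$ and $\lambda$ simultaneously.

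\begin{defin}
Let $B$ be a finite subcomplex of a triangulation of $C_n/\Sigma_n$, and let $\widetilde B\subset C_n$ be its preimage. The {\em illumination bundle} over $B$ is the $n$-piece family $Y_B=\widetilde B\times_{\Sigma_n}J$, where $G$ acts by scalar multiplication on $\lambda$.
\end{defin}

\subsection{The height of the illumination bundle}

Let $W_n=\{t\in\R^n\mid\sum t_i=0\}$, and let $W$ be the vector bundle $C_n\times_{\Sigma_n}W_n$ over $C_n/\Sigma_n$. Its orientation system mod $p$ is the sign representation $\F_p^\pm$. We use the following known result.

\begin{theo}\label{thm:euler}
{\rm (Fuks \cite{Fuks}, Vassiliev \cite{Vas}; see \cite[Lemma~2.1, Remark~2.2 and Section~3]{Kar} for this form and a proof.)}
If $n=p^k$, $k\geq 1$, then the Euler class $e(W)\in H^{n-1}(C_n/\Sigma_n;\F_p^\pm)$ is non-zero.
\end{theo}

\begin{theo}\label{thm:bundle}
If $n=p^k$, $k\geq1$, then for a suitable $B$ the family $Y_B$ has height at least $2(n-1)$.
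\end{theo}

\pf By Theorem~\ref{thm:euler} there are a finite subcomplex $B$ and a class $\eta\in H_{n-1}(B;\F_p^\pm)$ such that $\langle e(W),\eta\rangle\neq0$. Let $Q=Y_B/G$, with projection $\pi:Q\to B$. We must show that $u^{n-1}\neq0$ in $H^{2n-2}(Q)$. We write this class as an Euler class, localize it near the zeros of a section, and evaluate it on a cycle.

\medskip\noindent{\em Step 1: the Euler class.}
Consider the complex vector bundle of rank $n-1$ over $Q$,
\[
\mathcal E=\big(\widetilde B\times J\times(W_n\otimes\C)\big)/(\Sigma_n\times G)=L\otimes_\C\pi^*(W\otimes\C),
\]
where $G$ acts on $W_n\otimes\C$ by scalars and $L$ is the line bundle with $c_1(L)=u$. The map
\[
C_n\times\C^n\to\C^n,\qquad (z,\xi)\mapsto\Big(\sum_i\xi_iz_i^{\,j}\Big)_{j=0}^{n-1},
\]
is $\Sigma_n$-invariant. For each $z$ it is a linear isomorphism, since the Vandermonde determinant is non-zero. So $(W\otimes\C)\oplus\C$ is trivial, the Chern classes of $W\otimes\C$ vanish, and
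\begin{equation}\label{eq:euler}
e(\mathcal E)=\sum_{i=0}^{n-1}u^{n-1-i}\,\pi^*c_i(W\otimes\C)=u^{n-1}.
\end{equation}

\noindent{\em Step 2: localization.}
The equivariant map
\[
\sigma(z,\lambda)=\lambda-\frac{\lambda_1+\cdots+\lambda_n}{n}\,(1,\ldots,1)
\]
is a section of $\mathcal E$. It vanishes exactly when all the $\lambda_i$ are equal, that is, when $\lambda$ is the barycenter of one of the $p$ simplices $g\Delta$, where $\Delta=J\cap\R^n_{\geq0}$ and $g\in G$. Its zero set $O\subset Q$ is therefore a copy of $B$. It has the open neighborhood
\[
U=\widetilde B\times_{\Sigma_n}{\rm int}\,\Delta\ \subset\ Q,
\]
which is an open disc bundle of $W$.

Over $U$ the bundle $L$ is trivial, and taking real and imaginary parts gives $\mathcal E\cong\pi^*W\oplus\pi^*W$. The section $\sigma$ is the tautological section of the first summand and is zero in the second. Let $e(\mathcal E,\sigma)\in H^{2n-2}(Q,Q\setminus O)$ be the relative Euler class, which restricts to $e(\mathcal E)$. Under excision to $(U,U\setminus O)$ we obtain
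\begin{equation}\label{eq:local}
e(\mathcal E,\sigma)=\pm\,\theta\smile\pi^*e(W),
\end{equation}
where $\theta$ is the Thom class of $W$. Both factors are twisted by $\F_p^\pm$, and their product is untwisted.

\medskip\noindent{\em Step 3: a cycle.}
Orient every $(n-1)$-simplex of $J$ by the order of the coordinates. Each $(n-2)$-simplex is a face of exactly $p$ of them, always with the same sign. Hence their sum is a cycle mod $p$. This cycle is $G$-invariant, so it is the transfer of a cellular cycle $\zeta$ of $J/G$, in which every top cell has coefficient one. A permutation of the coordinates multiplies $\zeta$ by its sign.

Represent $\eta$ by a chain $b$ of $\widetilde B$ whose image in $C_*(\widetilde B)\otimes_{\Sigma_n}\F_p^\pm$ is a cycle. Then $b\otimes\zeta$ is a cycle in
\[
C_*(\widetilde B)\otimes_{\Sigma_n}C_*(J/G)=C_*(Q).
\]
The cell $\Delta$ occurs in $\zeta$ exactly once, and all other cells of $b\otimes\zeta$ miss $U$. So the image of $b\otimes\zeta$ in $H_{2n-2}(Q,Q\setminus O)$ is represented by $b\otimes\Delta$, and it corresponds to $\pm\eta$ under the Thom isomorphism. By (\ref{eq:euler}) and (\ref{eq:local}),
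\[
\langle u^{n-1},b\otimes\zeta\rangle=\pm\langle e(W),\eta\rangle\neq0 ,
\]
as required.\eop

\section{Fair divisions with few convex pieces}\label{sec:fair}

\pf[Proof of Theorem~\ref{thm:two}]
Let $p=2$, $X_0=G$ and $X_{k+1}=R(X_k)$. Then $X_k$ is a hyperplane family with $2^k$ pieces. We claim that it has height at least $h_k=d(2^k-1)$. This is clear for $k=0$. Since $d$ is a power of two dividing $h_k$, Lucas' theorem shows that $\binom{h_k+d-1}{d-1}$ is odd. Proposition~\ref{prop:rotate} then gives height at least $2h_k+d=h_{k+1}$ for $X_{k+1}$.

Write $n=2^{k_1}+\cdots+2^{k_s}$ with $s=\alpha(n)$. By Proposition~\ref{prop:join}, the $n$-piece hyperplane family $X_{k_1}*\cdots*X_{k_s}$ has height at least $d(n-s)+s-1$. The lower bound follows from Proposition~\ref{prop:test}.

For $s=1$ it equals the upper bound $d(n-1)$ of \cite{BS}. Recall that the latter holds because, for measures on small balls around points in general position, each of the $n-1$ hyperplanes meets at most $d$ of the balls.\eop

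We need more precise information about such measures. Let $P\subset\R^d$ be a finite set in general position. Choose $\varepsilon>0$ so small that moving each point of $P$ by less than $\varepsilon$ does not change the orientation of any $(d+1)$-tuple. Let $\mu_x$ be the uniform measure on the open ball $B(x,\varepsilon)$. For a piece $K$ of a division put
\[
S(K)=\{x\in P\mid\mu_x(K)>0\}.
\]
If $x\in S(K)$, then $B(x,\varepsilon)$ meets the interior of $K$.

\begin{lema}\label{lem:balls}
Suppose that a division among $r\geq2$ thieves is fair for all $\mu_x$, $x\in P$.
\begin{enumerate}
\item[(a)] For each thief, the sets $S(K)$ of his pieces cover $P$.
\item[(b)] Every non-empty set $S(K)$ is a hole.
\item[(c)] If $K,K'$ are different pieces and $T\subset S(K)$, $T'\subset S(K')$ are disjoint sets, then $\conv T\cap\conv T'=\emptyset$.
\end{enumerate}
\end{lema}

\pf Part (a) is immediate from fairness. For the other two parts we use the following observation. If $T,T'\subset P$ are disjoint and their convex hulls meet, then the hulls still meet after each point is moved by less than $\varepsilon$. Indeed, pass to a minimal such pair. By general position it is the Radon partition of a set of $d+2$ points, and this partition is determined by the orientations of the $(d+1)$-tuples.

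To prove (c), suppose that the hulls meet. Move the points of $T$ into the interior of $K$ and those of $T'$ into the interior of $K'$. Then these interiors meet, which is impossible.

To prove (b), suppose that $x\in P$ lies in the convex hull of $T=S(K)\setminus\{x\}$. Move the points of $T$ into $K$, and move $x$ to an arbitrary point of $B(x,\varepsilon)$. We conclude that $B(x,\varepsilon)\subset K$. So $\mu_x(K)=1>1/r$, a contradiction.\eop

\pf[Proof of Theorem~\ref{thm:plane}]
Write $n=n_1+\cdots+n_s$, where $s=s_p(n)$ and each $n_i$ is a power of $p$. There is an $n_i$-piece family of height at least $2(n_i-1)$. It is given by Theorem~\ref{thm:bundle} if $n_i>1$, and it is $G$ if $n_i=1$. By Proposition~\ref{prop:join}, the join of these families has height at least $2(n-s)$. Since $p-1$ divides $n-s$, Proposition~\ref{prop:test} gives the lower bound.

We prove the upper bound for any number $r\geq2$ of thieves. For one measure we need $n\geq r$ pieces, and then $r-1\leq 2n-2$. For $m\geq2$ let $P$ consist of $m$ points in convex position. Decrease $\varepsilon$ so that any two triangles with vertices in $P$ and overlapping interiors still overlap after their vertices are moved, independently, by less than $\varepsilon$.

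Take a fair division for the measures $\mu_x$ with at most $n$ pieces. Triangulate each polygon $\conv S(K)$, $|S(K)|\geq3$, into $|S(K)|-2$ triangles by diagonals. By the choice of $\varepsilon$, all these triangles have disjoint interiors. Comparing their angles with those of $\conv P$, we see that there are at most $m-2$ of them. By Lemma~\ref{lem:balls}(a),
\[
rm\ \leq\ \sum_K|S(K)|\ \leq\ 2n+m-2 ,
\]
that is, $m(r-1)\leq2(n-1)$.

The last assertion of the theorem follows from $s_p(n)\leq(p-1)(1+\log_pn)$.\eop

\section{Proof of the disjoint holes theorem}\label{sec:holes}

\begin{prop}\label{prop:reduction}
Every set $P\subset\R^d$ in general position with $|P|\leq M(2N+1,2,d)$ can be partitioned into at most $N$ pairwise disjoint holes.
\end{prop}

\pf Divide the measures $\mu_x$, $x\in P$, fairly between two thieves, using at most $2N+1$ pieces. One of the thieves has at most $N$ pieces. By Lemma~\ref{lem:balls}(a), each $x\in P$ can be assigned to one of his pieces $K$ with $x\in S(K)$. A non-empty subset of a hole is a hole, so by (b) the resulting classes are holes. By (c) they are pairwise disjoint.\eop

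\pf[Proof of Theorem~\ref{thm:holes}]
Since $\alpha(2N+1)=\alpha(N)+1$, Theorem~\ref{thm:two} gives
\[
M(2N+1,2,2)\geq4N-\alpha(N).
\]
The first assertion now follows from Proposition~\ref{prop:reduction}.

Given $m\geq1$, let $N=\lceil(m+\log_2(m+1))/4\rceil$. Then $N\leq m$, so
\[
\alpha(N)\leq\log_2(N+1)\leq\log_2(m+1).
\]
Hence $4N-\alpha(N)\geq m$ and $F(m)\leq N$. If $2^k-4\leq m\leq2^k-1$, we may instead take $N=2^{k-2}=\lfloor m/4\rfloor+1$, because $4N-\alpha(N)=2^k-1$.

The lower bound is known \cite{Urabe,XD}, and we include the short argument. Let $q=\lfloor m/4\rfloor$; we may assume that $q\geq1$. Take the points $a_i=(i,i^2)$, $1\leq i\leq2q+1$. For $1<j<2q+1$ take a point $b_j$ slightly above $a_j$, so that it lies in the interior of every triangle $a_ia_ja_l$ with $i<j<l$. Perturb the $b_j$ into general position and add $m-4q$ further generic points. No hole contains three of the points $a_i$, so at least $q+1$ holes are needed.\eop

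\section{Applications and remaining questions}\label{sec:applications}

The last construction does not use disjointness. Therefore Theorem~\ref{thm:holes} holds verbatim for the variant of Urabe's problem in which the convex hulls of the holes are allowed to overlap.

The same construction, combined with Proposition~\ref{prop:reduction}, shows that $M(2N+1,2,2)\leq4N-1$ for $N\geq1$. Together with Theorems~\ref{thm:plane} and \ref{thm:two} this gives two series of exact values. The second extends the cases $n=3$ and $n=5$ found in \cite{BS}.

\begin{cor}
For every $k\geq1$,
\[
M(2^k,2,2)=2^{k+1}-2\qquad\text{and}\qquad M(2^k+1,2,2)=2^{k+1}-1 .
\]
\end{cor}

In higher dimensions, Theorem~\ref{thm:two} and Proposition~\ref{prop:reduction} give partitions into holes of average size close to $2d$, whereas slicing into simplices gives only $d+1$.

\begin{cor}
If $d\geq2$ is a power of two, then every set of at most $2dN-(d-1)\alpha(N)$ points in general position in $\R^d$ can be partitioned into at most $N$ pairwise disjoint holes.
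\end{cor}

Our results determine $F(m)$ and $M(n,p,2)$ exactly along infinite sequences, but in general only up to an additive logarithmic term. They give no new lower bound on $M(n,r,2)$ for composite $r$.

\begin{prob}{\rm
Is $F(m)-m/4$ bounded? Is $M(n,r,2)$ asymptotically $2n/(r-1)$ for composite $r$? Is $M''(n,2,d)$ asymptotically $dn$ when $d$ is not a power of two?}
\end{prob}

\end{document}
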